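# Counting partial Hadamard matrices with an almost linear number of columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic formula, in closed form, for the number of $n\times t$ sign matrices with pairwise orthogonal rows. It holds for $4\mid t$ and $t\ge n^{\alpha}$, for every fixed $\alpha>1$. Previously the asymptotics were known only for $t/n^3\to\infty$. The exponent $1$ is best possible.

## 1. Introduction

A *partial Hadamard matrix* is a matrix $H\in\{\pm1\}^{n\times t}$ with $HH^T=tI_n$. Let $N(n,t)$ be their number. For $n\ge3$ they exist only if $4\mid t$, which we assume throughout. Put
$$A(n,t)=2^{nt+(n-1)^2}(2\pi t)^{-n(n-1)/4}.$$

De Launey and Levin [5] proved that $N(n,t)\sim A(n,t)$ for fixed $n$, and their proof works when $t/n^{12}\to\infty$. Canfield, in unpublished work described in [4], reached $t/n^4\to\infty$. The best previous result is due to Davis [4]. He proved $N\sim A$ for $t/n^3\to\infty$, and found the first correction term for $t\ge C_0n^3$. He records the range $t=n^\alpha$, $1<\alpha<3$, as open.

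Related results include the enumeration of orthogonal arrays of sufficiently large polynomial size [8], upper bounds in the square case [7], and the existence of partial Hadamard matrices with $t-O(t^{3/4})$ rows [14].

We settle the counting problem for all $\alpha>1$.

**Theorem 1.** *Fix $0<\varepsilon<1$. Uniformly for $4\mid t$ and $1\le n\le t^{1-\varepsilon}$,*
$$N(n,t)=\Big(1+O_\varepsilon\Big(\frac{n^2}{t^2}\Big)\Big)\,A(n,t)\prod_{k=1}^{n-1}\Big(\frac{t}{t-k}\,e^{-k/(t-k)}\Big)^{(t-k-1)/2}.$$

The logarithm of the $k$th factor is $-k^2/(4t)-k^3/(12t^2)+O(k^4/t^3+k^2/t^2)$. This gives the following.

**Corollary 2.** *In this range, as $t\to\infty$, we have $N\sim A$ if and only if $n^3/t\to0$. If $t/n^{5/3}\to\infty$, then*
$$N(n,t)\sim A(n,t)\exp\Big(-\frac{n^3}{12t}+\frac{n^2}{8t}-\frac{n^4}{48t^2}\Big).$$

The leading correction agrees with that of Davis, who writes $4t$ for the number of columns. For $n\geq3$, Theorem 1 also counts the binary orthogonal arrays of strength two with $t$ ordered runs and $n-1$ factors, since there are $2^{-t}N(n,t)$ of them.

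The formula is false for $t$ linear in $n$. Indeed, for $2n\le t\le\frac15n\log_2n$ its main term tends to $0$, whereas $N(n,t)\ge1$ when $t$ is a power of $2$. We do not determine where in the range $t=n^{1+o(1)}$ it starts to hold.

### Method

Dietmann and Harvey [6] count solutions of $X^TAX=B$ by applying the circle method to the equations $x_i^TAx_j=B_{ij}$. Our problem is the case $A=I_t$, $B=tI_n$ with sign entries. Here, as in their estimates, freezing all vectors but one makes the off-diagonal equations linear in the remaining vector. For sign vectors the diagonal equations hold automatically, and the one-vector exponential sum is a product of cosines. We run the circle method on one row at a time. The major arc integrand is then positive, and the oscillating cubic phase that limits [4] does not occur.

The price is that the arcs depend on the earlier rows. Section 2 expands the major arc for an arbitrary $H$. Section 3 bounds the minor arcs with a loss governed by the number of "predictable" combinations of rows. Section 4 shows that matrices with a large loss are rare. Section 5 averages the expansion over $H$.

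Several ideas are borrowed. Row-by-row counting was used for upper bounds in [5, 7]. Our reference Gaussian is chosen by moment matching, as in [11]. Perturbation theory through a Langevin equation goes back to [12]. Lemma 6 is in the spirit of Chang's lemma [2], and Section 5 uses Stein's method in the spirit of [3].

### Conventions and tools

We may assume that $t$ is large. Put $\eta=t^{-\varepsilon/4}$, so that $n/t\le\eta^4$. Implied constants and the constants $c,C>0$ may depend on $\varepsilon$ and on other fixed parameters, but never on $n,k,t,H$. A quantity is *negligible* if it is $O(t^{-a})$ for every fixed $a$.

We write $|\cdot|$ for the Euclidean norm and $\|y\|$ for the distance from $y\in\mathbb R$ to $\pi\mathbb Z$. For $J\subset[t]$, the restriction of $z$ to $J$ is $z_J$, and $z^J=\prod_{j\in J}z_j$.

We use three standard results.

* **(T1) Concentration** [1, 9]. Suppose a probability measure on a convex subset of a Euclidean space has density $e^{-\Phi}$ with $\nabla^2\Phi\succeq\frac12I$. Then $\mathbb Ee^{g-\mathbb Eg}\le e^{L^2}$ for every $L$-Lipschitz $g$. Hence $g-\mathbb Eg$ has Gaussian tails at scale $L$. The same holds for a functional of Brownian motion that is $L$-Lipschitz in Cameron–Martin directions.
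* **(T2) Prékopa's theorem** [13]. Marginals of log-concave functions are log-concave. So if $\Psi$ is even and log-concave and $V_1$ is a subspace, then $\int_{V_1}\Psi(m+w)\,dw\le\int_{V_1}\Psi$ for every $m$.
* **(T3) The Nash-Williams–Tutte theorem** [10]. A multigraph has two edge-disjoint spanning trees if every partition of its vertices into $p$ parts has at least $2(p-1)$ crossing edges.

## 2. The major arc

Let $\mathcal H_k$ be the set of $k\times t$ partial Hadamard matrices, where $1\le k\le n$. Fix $H\in\mathcal H_k$ and put
$$\rho=k/t,\qquad \sigma^2=1-\rho,\qquad\lambda=\rho/(1-\rho).$$
Let $V$ be the row space of $H$. Then $P=H^TH/t$ is the orthogonal projection onto $V$, and we put $Q=I-P$. Since $P_{jj}=\rho$, each coordinate is $\sqrt\rho$-Lipschitz on $V$, and $\sqrt\rho\le\eta^2$.

For a pair $e=\{i,j\}$, let $S_e$ be the inner product of columns $i$ and $j$. Put $R=I-\sigma^{-2}Q$. This matrix has zero diagonal, off-diagonal entries $R_e=S_e/(t-k)$, and $\|R\|_{\rm op}\le1$. Define
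$$M=\max_e|R_e|,\qquad D=\max_{\mathcal M}\sum_{e\in\mathcal M}R_e^2,$$
where $\mathcal M$ runs over the perfect matchings of $[t]$. Each row of $R$ has squared norm $\lambda$, so $D\ge M^2\ge t^{-2}$.

Let $\mathcal B=[-\eta,\eta]^t$, and let $\gamma$ be the Gaussian measure $N(0,\sigma^2P)$. Set
$$f(y)=\sigma e^{\rho/2}e^{y^2/(2\sigma^2)}\cos y,\qquad F(y)=\prod_jf(y_j),\qquad\Xi=\int_{\mathcal B}F\,d\gamma .$$
The major arcs will contribute
$$2^{2k-1}(2\pi)^{-k}t^{-k/2}\int_{V\cap\mathcal B}\prod_j\cos y_j\,dy=\mathfrak z_k\,\Xi,\tag{1}$$
where
$$\mathfrak z_k=2^{2k-1}(2\pi t)^{-k/2}(1-\rho)^{-(t-k)/2}e^{-k/2}\ge t^{-k}.$$

Let $\nu$ be the probability measure on $V\cap\mathcal B$ with density proportional to $\prod\cos y_j$. Write $\tau_j=\tan y_j$. Define $t\times t$ matrices $W$, $\mathcal E$, $\Delta$ by
$$W_{jj}=1,\quad W_{ij}=-\mathbb E_\nu\tau_i\tau_j\ \ (i\ne j),\qquad \mathcal E=W-I+R,\qquad\Delta=\mathbb E_\nu[\nabla^2F/F].$$

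### 2.1 An asymptotic expansion

Write $e^{z^2/2}\cos z=\sum a_dz^d/d!$. Then $a_0=1$, $a_2=0$, $a_4=-2$, and $a_d=0$ for odd $d$. Let $\zeta\sim N(0,\rho\sigma^2)$, and let ${:}y^d{:}=\mathbb E(y+\mathrm i\zeta)^d$ be the Wick powers. A Gaussian integration gives
$$f(y)=\mathbb E\,g(y+\mathrm i\zeta),\qquad g(z)=e^{z^2/(2\sigma^4)}\cos(z/\sigma^2).$$
Fix an integer $K=K(\varepsilon)$ with $\eta^{K-1}\le t^{-12}$, and put
$$u(y)=\sum_{4\le d\le K}a_d\,\sigma^{-2d}\,{:}y^d{:}/d!.$$
Taylor's theorem for $g$ shows that on $[-\eta,\eta]$
$$u^{(l)}\ll\eta^{4-l}\quad(l\le3),\qquad (f-1-u)^{(l)}\ll t^{-12}\quad(l\le2).\tag{2}$$
For $z\in\mathbb R^t$, define $Z_m$ and $L_m$ by the formal identities
$$Z(s,z)=\mathbb E_\gamma\prod_j\big(1+s\,u(y_j+z_j)\big)=\sum_mZ_m(z)s^m,\qquad\log Z(s,z)=\sum_mL_m(z)s^m .$$

**Lemma 3.** *We have*
$$\log\Xi=\sum_{m\le K}L_m(0)+O(t^{-10}),\qquad \Delta_{ij}=\sum_{m\le K}\partial_i\partial_jL_m(0)+O(t^{-10}).$$

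*Proof.* For $0\le s\le1/\eta$ let $v_s=\sum_{m=1}^K(-su)^m/m$, so that $e^{-v_s}\equiv1+su \pmod{s^{K+1}}$. Let $\tilde v_s$ equal $v_s$ on $[-\eta,\eta]$, continued outside by its quadratic Taylor polynomials at $\pm\eta$. It is even. By (2), $\tilde v_s''\ll s\eta^2$, so $|\tilde v_s''|\le s\eta/4$.

Put $\Xi(s)=\int e^{-\sum\tilde v_s(y_j)}d\gamma$, and let $\nu_s$ be the corresponding probability measure. By (T1) and symmetry, $\nu_s(\mathcal B^c)$ is negligible.

Let $\phi_s$ be one of the polynomials
$$\partial_sv_s(y_i),\qquad v_s'(y_i)v_s'(y_j)-\delta_{ij}v_s''(y_i),$$
and define $\tilde\phi_s$ in the same way from $\tilde v_s$. On $\mathcal B$ the two functions agree, and they and their gradients are $O(1)$. Elsewhere they grow at most polynomially in $t$ and $y$. We study $\psi(s)=\mathbb E_{\nu_s}\tilde\phi_s$.

*Step 1: $\psi$ is close to a polynomial.* The measure $\nu_s$ is the invariant law of the Langevin equation
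$$dY=-\big(Y+\sigma^2P\tilde v_s'(Y)\big)\,dw+\sqrt2\,\sigma P\,dB$$
on $V$, where $B$ is Brownian motion and $\tilde v_s'$ acts coordinatewise. The stationary solution $Y$ is the limit of the iterates
$$Y^0(w)=\sqrt2\,\sigma\int_{-\infty}^we^{w'-w}P\,dB(w'),$$
$$Y^{m+1}(w)=Y^0(w)-\sigma^2\int_{-\infty}^we^{w'-w}P\,\tilde v_s'(Y^m(w'))\,dw'.$$
The iteration contracts the norm $\sup_w(\mathbb E|\cdot|^2)^{1/2}$ by the factor $s\eta/4$. So $Y-Y^K$ has norm $O(\sqrt t\,(s\eta)^{K+1})$.

A unit Cameron–Martin shift of $B$ moves $Y^0(w)$ by at most $1$, uniformly in $w$. It therefore moves $Y^m(w)\in V$ by at most $2$. Thus $Y^m_j(w)$ is an odd, $2\sqrt\rho$-Lipschitz functional of $B$. By (T1) it has bounded moments, and it leaves $[-\eta,\eta]$ with negligible probability.

Define $\hat Y^m$ by the same iteration with $v_s$ in place of $\tilde v_s$. The difference $\tilde v_s'(Y^m)-v_s'(Y^m)$ is negligible in every $L^p$. By Hölder's inequality and induction, so is $Y^m-\hat Y^m$ for $m\le K$.

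Now $q(s)=\mathbb E\phi_s(\hat Y^K(0))$ is a polynomial in $s$ of bounded degree, and
$$\psi(s)=q(s)+O\big(\sqrt t\,(s\eta)^{K+1}\big)+\text{negligible}\qquad(0\le s\le1/\eta).$$
A polynomial of bounded degree that is at most $L$ in absolute value on $[0,a]$ has $m$th coefficient $O(La^{-m})$. As $q\ll\sqrt t$ on $[0,1/\eta]$, its coefficients satisfy $q_m\ll\sqrt t\,\eta^m$. Hence
$$\psi(s)=\sum_{m\le K}q_ms^m+O\big(\sqrt t\,(s\eta)^{K+1}\big)+\text{negligible}.\tag{3}$$

*Step 2: the coefficients.* Differentiation under the integral gives the crude bound $\psi^{(K+1)}\ll t^C$ on $[0,1]$. Compare (3) with Taylor's formula on $[0,t^{-a}]$, for arbitrarily large fixed $a$. The coefficient bound above shows that $q_m-\psi^{(m)}(0)/m!$ is negligible for $m\le K$.

These Taylor coefficients are polynomials in expectations under $\gamma$. Replacing $\tilde v_s$ by $v_s$ changes them negligibly. So, up to negligible errors, $q_0,\dots,q_K$ are the coefficients of the formal series
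$$\mathbb E_\gamma\big[\phi_se^{-\sum v_s(y_j)}\big]\big/\,\mathbb E_\gamma\big[e^{-\sum v_s(y_j)}\big].$$
For the second choice of $\phi_s$, this is $\partial_i\partial_j\log Z(s,0)$ modulo $s^{K+1}$, because $Z$ is even in $z$. For the first choice, its sum over $i$ is $-\partial_s\log Z(s,0)$ modulo $s^K$, while the sum of the functions $\psi$ is $-\partial_s\log\Xi(s)$.

*Step 3.* Evaluate (3) at $s=1$ for the second choice. For the first, sum over $i$ and integrate over $[0,1]$. This proves the lemma with $\Xi(1)$ and $\psi(1)$ in place of $\Xi$ and $\Delta_{ij}$. By (2), $v_1=-\log f+O(t^{-12})$ in $C^2[-\eta,\eta]$. As $\nu_1(\mathcal B^c)$ is negligible, the lemma follows. ∎

### 2.2 Graph sums

A *leg* is a half-edge attached to a vertex; it adds $1$ to the degree. Wick's formula gives
$$Z_m(z)=\sum_\Gamma\ \prod_{j\in\Gamma}\frac{a_{\deg j}\,(z_j/\sigma^2)^{l_j}}{l_j!}\ \prod_e\frac{R_e^{m_e}}{m_e!}.\tag{4}$$
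Here $\Gamma$ runs over loopless multigraphs whose vertex set is an $m$-subset of $[t]$, with edge multiplicities $m_e$ and $l_j$ legs at $j$. All degrees are even and lie between $4$ and $K$.

Call a multigraph *admissible* if it is connected, has either no legs or two ordered legs, and has all degrees even and at least $4$. Loops are allowed. Let $[\Gamma]$ be the sum, over all labellings of the vertices by elements of $[t]$, of the product of the entries of $R$ along the edges. If there are legs, the labels at the legs are not summed, so $[\Gamma]$ is a matrix. Let $[\Gamma]^*$ be the same sum over injective labellings.

Identifying vertices preserves admissibility. By Möbius inversion, each kind of sum is therefore a bounded linear combination of sums of the other kind.

Regard the $R_e$ and $z_j$ in (4) as indeterminates. To find the coefficient of a monomial in $\log Z$, we may set all variables absent from it to zero. The coefficient thus depends only on $\sigma$ and on the isomorphism type of the monomial's graph. It vanishes if that graph is disconnected, since $Z$ then factorises. Consequently $L_m(0)$ and $\nabla^2L_m(0)$, for $m\le K$, are combinations of boundedly many admissible sums, of bounded size and with bounded coefficients.

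**Lemma 4.** *Let $\Gamma$ be admissible and of bounded size. If it has no legs, then $[\Gamma]\ll D$. If it has two legs, then $\|[\Gamma]\|_{\rm op}\le M$ and $\|[\Gamma]\|_F^2\ll D$.*

*Proof.* More generally, orient the edges, and let each carry its own matrix, with operator norm at most $1$ and entries at most $\mu\le1$ in absolute value. We claim:

(a) with two legs, $\|[\Gamma]\|_{\rm op}\le\mu$;

(b) with no legs and the label of one vertex fixed, the sum is at most $\mu^2$ in absolute value.

For a vertex set $X$, let $\partial X$ be the number of legs at $X$ plus the number of edges leaving $X$. This number is even. Suppose that $\partial X\le2$, and that $\partial X'\ge4$ for every nonempty proper subset $X'$ of $X$. A partition of $X$ into $p\ge2$ parts then has at least $2p-1$ crossing edges. By (T3), $X$ spans two edge-disjoint spanning trees. It spans at least $2|X|-\partial X/2$ edges in all, so at least $2-\partial X/2$ lie outside the trees.

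Fix the label of one vertex of $X$. Bound the edges outside the trees by $\mu$, and apply Cauchy–Schwarz to the two trees. All rows and columns of our matrices have norm at most $1$, so
$$\sum_{\text{other labels in }X}\ \prod_{\text{edges inside }X}|\text{entry}|\le\mu^{2-\partial X/2}.\tag{5}$$
If $\partial X=2$, the matrix defined by $X$ therefore has absolute row and column sums at most $\mu$. Its operator norm is then at most $\mu$.

Now induct on the number of vertices. In case (b), if no set has $\partial X=2$, apply (5) to the whole graph. Otherwise take a minimal set $X$ with $\partial X=2$. In case (b) we take it to avoid the fixed vertex, which is possible by complementation. There are three possibilities.

* The set $X$ carries both legs. It is then the whole graph, and (a) follows.
* Two edges leave $X$. Replace them and $X$ by one edge carrying the product of the three matrices. This product has operator norm, and hence entries, at most $\mu$.
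* One edge leaves $X$, and $X$ carries one leg. Then $[\Gamma]$ is a product of the matrix of $X$, the edge matrix, and the matrix of a smaller admissible graph.

This proves (a) and (b).

Next choose a perfect matching $e_1,e_2,\dots$ greedily, with $e_l$ maximising $|R_e|$ among the indices not yet used. Delete the indices one at a time in this order. Apply (b) to the remaining principal submatrix of $R$. It shows that deleting an endpoint of $e_l$ changes a legless injective sum by $O(R_{e_l}^2)$. So legless injective sums are $O(D)$, and the same follows for unrestricted sums.

Finally, if $\Gamma$ has legs, then $\|[\Gamma]\|_F^2$ is a legless admissible sum. Its graph is obtained by gluing two copies of $\Gamma$ at the vertices carrying legs, and deleting the legs. ∎

**Proposition 5.** *For every $H\in\mathcal H_k$,*
$$|\log\Xi|\ll D,\qquad\|\mathcal E\|_{\rm op}\ll M,\qquad\|\mathcal E\|_F^2\ll D.$$
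*If $tM^2\le\eta^2$, then also*
$$\|\mathcal E\|_F\ll t^{-1/2},\qquad \Xi=\sum_{m\le K}Z_m(0)+O(t^{-10}).$$

*Proof.* With $\Psi=\prod\cos y_j$ we have $W=-\mathbb E_\nu[\nabla^2\Psi/\Psi]$. Integrate by parts along $V$, using a smooth cutoff that is supported in $\mathcal B$ and equals $1$ on $\frac12\mathcal B$. By (T1), $\nu$ has negligible mass outside $\frac12\mathcal B$. Hence $PW$ is negligible.

Also $\Psi$ is a constant multiple of $e^{-|y|^2/(2\sigma^2)}F$, and $Qy=0$ on $V$. So $QWQ=\sigma^{-2}Q-Q\Delta Q$, and
$$\mathcal E=-Q\Delta Q+\text{negligible}.\tag{6}$$
Lemmas 3 and 4 now give the first three bounds.

Suppose $tM^2\le\eta^2$. An admissible graph with $v$ vertices and legs at distinct vertices has at least $2v-1$ edges. Its matrix has entries at most $t^{v-2}M^{2v-1}\le t^{-3/2}$. Thus the off-diagonal part $\Delta^{\rm off}$ has Frobenius norm $O(t^{-1/2})$. Since $\mathcal E$ has zero diagonal, (6) gives
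$$(Q\circ Q)\operatorname{diag}\Delta=-\operatorname{diag}(Q\Delta^{\rm off}Q)+\text{negligible},$$
where $\circ$ is the entrywise product. As $Q\circ Q=(1-2\rho)I+P\circ P\succeq\frac12I$, we get $|\operatorname{diag}\Delta|\ll t^{-1/2}$. Hence $\|\mathcal E\|_F\ll t^{-1/2}$.

The graphs in $L_m(0)$ have at most $m$ vertices and at least $2m$ edges. So $L_m(0)\ll\eta^{2m}$, and exponentiating Lemma 3 gives the formula for $\Xi$. ∎

## 3. The minor arcs

Let $x$ be uniform on $\{\pm1\}^t$. We use
$$1_{Hx=0}=(2\pi)^{-k}\int_{[0,2\pi)^k}e^{\mathrm i\langle y,x\rangle}d\theta,\qquad y=H^T\theta.\tag{7}$$

### 3.1 A majorant

Let $\chi:\mathbb R\to[0,1]$ be smooth, even and $\pi$-periodic, equal to $1$ for $\|y\|\le\frac12$ and to $0$ for $\|y\|\ge\frac34$. Put
$$U(y)=-\chi(y)\log|\cos y|-(1-\chi(y))\log\cos\tfrac12.$$
Then $U$ is smooth and $|\cos y|\le e^{-U(y)}$, strictly so for $\|y\|\ge\frac34$. Let $T$ be smooth, odd and $\pi$-periodic, and equal to $\tan$ on $[-1,1]$. Set
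$$\varphi_b(y,y')=U(y)+U(y')+b\,T(y)T(y').$$
There is a small absolute constant $b_0>0$ such that, for $|b|\le b_0$,
$$|\cos y\cos y'-b\sin y\sin y'|\le e^{-\varphi_b(y,y')},\qquad\varphi_b(y,y')\asymp\|y\|^2+\|y'\|^2.\tag{8}$$
For $\|y\|,\|y'\|\le1$ the first bound follows from $1-a\le e^{-a}$. Elsewhere it follows by compactness from the strict inequality at $b=0$.

For a perfect matching $\mathcal M$ with weights $|b_e|\le b_0$, put $\Phi_b(y)=\sum_{e=\{i,j\}\in\mathcal M}\varphi_{b_e}(y_i,y_j)$. Let $J(y)=\{j:\|y_j\|>\frac12\}$. If $b_0$ is small enough, there are absolute constants $C_1,C_2$ such that
$$z^T\nabla^2\Phi_b(y)z\ge\tfrac34|z|^2-C_1|z_{J(y)}|^2\qquad(y,z\in\mathbb R^t),\tag{9}$$
$$|\cosh(w+\mathrm iy)|\le e^{C_2w^2-U(y)}\qquad(w,y\in\mathbb R).\tag{10}$$
The last bound holds because $|\cosh(w+\mathrm iy)|^2=\cos^2y+\sinh^2w$ and $U$ is bounded.

### 3.2 Predictable vectors

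Fix $0<\kappa\le\frac1{10}$ with $16C_1\kappa^2\le1$. Then fix a small $0<\omega\le\frac1{100}$ with $\sqrt\omega\le\kappa^2/(128C_2)$.

Take a $\frac12$-net of the unit sphere in each coordinate subspace of dimension $\lfloor\omega t\rfloor$, and let $\mathcal S$ be the union of these nets. If $\omega$ is small enough, we can arrange that
$$|\mathcal S|\le\binom t{\lfloor\omega t\rfloor}5^{\omega t}\le e^{\sqrt\omega\,t}.$$
Whenever $z\in\mathbb R^t$ and $|J|\le\omega t$, some $v\in\mathcal S$ satisfies $\langle z,v\rangle\ge|z_J|/2$.

For $1\le a\le k$, let $\mathcal T_a(H)$ consist of the vectors
$$\Big(\sin\sum_{l<a}\vartheta_lH_{lj}\Big)_{j\le t},\qquad\vartheta\in\big(t^{-2}\mathbb Z\cap[-2,2]\big)^{a-1},$$
normalised to unit length when they are nonzero. There are at most $t^{3n}$ indices $\vartheta$. The vector with a given index depends only on the first $a-1$ rows.

Call a unit vector $\beta\in\mathbb R^k$ *$a$-predictable* if it is supported on $\{a,\dots,k\}$ and
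$$\langle H^T\beta,v\rangle\ge\kappa\sqrt t\quad\text{for some }v\in\mathcal S\cup\mathcal T_a(H).$$
Let $r(H)$ be the largest size of an orthonormal set in which each vector is $a$-predictable for some $a$. Finally, put
$$\Omega=\Big\{\theta\in\mathbb R^k:\ \sum_j\|(H^T\theta)_j\|^2\le\omega^4t\Big\}.$$

The next lemma plays the role of Weyl's inequality.

**Lemma 6.** *Let $r=r(H)$.*

*(a) There is a subspace $V_1\subset V$ of codimension at most $r$ such that $|z_J|\le2\kappa|z|$ for all $z\in V_1$ and $|J|\le\omega t$.*

*(b) The set $\Omega$ can be partitioned into at most $t^{2r}$ parts, each of diameter at most $\omega$ in $\mathbb R^k/\frac\pi2\mathbb Z^k$.*

*Proof.* Let $\mathcal O_{k+1}=\emptyset$. For $a=k,\dots,1$, extend $\mathcal O_{a+1}$ to an orthonormal set $\mathcal O_a$ by adding $a$-predictable vectors for as long as possible. Then $|\mathcal O_1|\le r$. The vectors of $\mathcal O_a$ are supported on $\{a,\dots,k\}$, and no $a$-predictable vector is orthogonal to $\mathcal O_a$. Part (a) holds with $V_1=H^T(\mathcal O_1^\perp)$.

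For $\theta,\theta'\in\Omega$, let $\delta\in[-\frac\pi4,\frac\pi4)^k$ be their difference reduced modulo $\frac\pi2\mathbb Z^k$.

*Claim.* If $|\delta_{>a}|\le\omega<|\delta_{\ge a}|$, then $X=2H^T\delta_{\ge a}$ satisfies $\langle X,v\rangle\ge|X|/8$ for some $v\in\mathcal S\cup\mathcal T_a(H)$.

We have $|2\delta_a|\le\pi/2$ and $|2H^T\delta_{>a}|\le2\omega\sqrt t$. So $J=\{j:|X_j|>2\}$ has size at most $22\omega^2t\le\omega t$. If $|X_J|\ge|X|/4$, a vector of $\mathcal S$ works. Otherwise
$$\sum_jX_j\sin X_j\ge\Big(\frac{\sin2}2\cdot\frac{15}{16}-\frac1{16}\Big)|X|^2\ge\frac{|X|^2}3.$$
Reduction modulo $\frac\pi2\mathbb Z^k$ multiplies all the numbers $e^{2\mathrm i(H^T(\theta-\theta'))_j}$ by the same sign. Hence the vector $(e^{2\mathrm i(H^T\delta)_j})_j$ is within $4\omega^2\sqrt t$ of $\pm(1,\dots,1)$. It follows that $(\sin X_j)_j$ is within $4\omega^2\sqrt t$ of $(\sin(\mp2H^T\delta_{<a})_j)_j$.

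Round $\mp2\delta_{<a}$ to the grid. This gives a multiple $w$ of a vector of $\mathcal T_a(H)$ with $|w-\sin X|\le5\omega^2\sqrt t\le3\omega|X|$. Then $\langle X,w\rangle\ge(\frac13-3\omega)|X|^2$ and $|w|\le(1+3\omega)|X|$. The claim follows.

By descending induction on $a$, we construct a partition of $\Omega$ in which reduced differences within each part satisfy
$$|\langle\delta,\beta\rangle|\le1/t\quad(\beta\in\mathcal O_a),\qquad|\delta_{\ge a}|\le\omega.\tag{11}$$
For $a=k+1$ take a single part. If $\mathcal O_a=\mathcal O_{a+1}$, keep the previous partition.

Otherwise, first split each part into $O(1)$ pieces on which $\theta_a \bmod \frac\pi2$ varies by at most $\omega$. Within a piece, coordinates $a,\dots,k$ of reduced differences are at most $\omega$ in absolute value. Reduced differences are therefore additive in these coordinates. Choose a base point in each piece, and split again according to the integers $\lfloor t\langle\delta,\beta\rangle\rfloor$, for $\beta\in\mathcal O_a\setminus\mathcal O_{a+1}$, where $\delta$ is measured from the base point. The number of parts grows by a factor of at most $t^2$ for each new $\beta$.

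In either case the first condition in (11) holds. Suppose the second fails. Then $\delta_{\ge a}/|\delta_{\ge a}|$ is within $O(\sqrt n/t)$ of a unit vector that is supported on $\{a,\dots,k\}$ and orthogonal to $\mathcal O_a$. By the claim and $\kappa<\frac18$, that vector is $a$-predictable, a contradiction. Taking $a=1$ proves (b). ∎

### 3.3 Adding one row

**Proposition 7.** *Let $H\in\mathcal H_k$ and $\ell=(r(H)+1)\log t+D$. For all $w\in\mathbb R^t$, and all perfect matchings $\mathcal M$ with weights $|b_e|\le b_0$,*
$$\mathbb E\big[1_{Hx=0}\,e^{\langle w,x\rangle}\big]\le\mathfrak z_k\,e^{C\ell+C_2|w|^2},\tag{12}$$
$$\mathbb E\Big[1_{Hx=0}\prod_{e\in\mathcal M}(1+b_ex^e)\Big]\le\mathfrak z_k\,e^{C\ell+C|b|^2}.\tag{13}$$
*If $r(H)=0$ and $D\le4$, then $\Xi\asymp1$, and for $|J|\le6$,*
$$\mathbb E\big[1_{Hx=0}\,x^J\big]=\mathfrak z_k\,\Xi\,\big(\mathrm i^{|J|}\,\mathbb E_\nu\tau^J+\text{negligible}\big).\tag{14}$$

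*Proof.* Put $I_b=(2\pi)^{-k}\int_{[0,2\pi)^k}e^{-\Phi_b(H^T\theta)}d\theta$. By (7), (8) and (10), the left sides of (12) and (13) are at most $e^{C_2|w|^2}I_0$ and $I_b$ respectively.

The complement of $\Omega$ contributes at most $e^{-ct}$ to $I_b$, which is a negligible multiple of $\mathfrak z_k$. By Lemma 6, $\Omega$ is covered modulo $2\pi$ by $4^kt^{2r}$ balls of radius $\omega$. Discard those that miss $\Omega$, and let $\mathcal D\subset V$ be the image of one of the others.

Put $\Psi_b=e^{-\Phi_b}1_{\mathcal B}$. By (9), this is an even log-concave function on $\mathbb R^t$. We show that
$$\int_{\mathcal D}e^{-\Phi_b}\le8t^{2r}\int_V\Psi_b.\tag{15}$$

Every $y\in\mathcal D$ is within $(2\omega+\omega^2)\sqrt t$ of $\pi\mathbb Z^t$, so $|J(y)|\le\omega t$. By (9) and Lemma 6(a), $\Phi_b$ has Hessian at least $\frac12I$ on each slice of $\mathcal D$ parallel to $V_1$. Let $m$ be the barycentre of $e^{-\Phi_b}$ on such a slice. By (T1), at least half of the mass of the slice lies at points $m+z$ with $z\in V_1$ and $|z|_\infty\le\eta^{3/2}$.

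Define $m'$ on each matched pair $\{i,j\}$ as follows. If $\|m_i\|,\|m_j\|\le\eta/2$, reduce these two coordinates of $m$ modulo $\pi$. Otherwise set $m_i'=m_j'=0$. A pair of the second kind contributes $\gg\eta^2$ to $\Phi_b(m+z)$ and $O(\eta^3)$ to $\Phi_b(m'+z)$, by (8). Hence $e^{-\Phi_b(m+z)}\le\Psi_b(m'+z)$ for these $z$. By (T2), the slice has mass at most $2\int_{V_1}\Psi_b$.

On the other hand, (T1) shows that at least half of $\int_{V_1}\Psi_b$ comes from $\frac12\mathcal B$. Since $|\nabla\Phi_b|\ll\sqrt t$, we get $\int_{V_1+z}\Psi_b\ge\frac14\int_{V_1}\Psi_b$ whenever $|z|\le1/t$. Now integrate both estimates over the orthogonal complement of $V_1$ in $V$. The balls there of radii $\omega\sqrt t$ and $1/t$ have volume ratio at most $t^{2r}$. This proves (15).

By (1) and (15),
$$I_b\le e^{-ct}+16\,t^{4r}\,\mathfrak z_k\,\Xi\ \mathbb E_\nu\exp\Big(-\sum_{e\in\mathcal M}b_e\tau^e\Big).$$
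The function in the exponent is $|b|$-Lipschitz on $\mathcal B$. By Proposition 5, its mean satisfies
$$\sum_{e\in\mathcal M}b_eW_e\le|b|^2+\sum_{e\in\mathcal M}W_e^2\le|b|^2+CD,$$
and also $\Xi\le e^{CD}$. So (T1) gives (12) and (13).

Now let $r=0$ and $D\le4$. Then $\Xi\asymp1$ by Proposition 5. The Fourier integrand for (14) is
$$\prod_{j\in J}\mathrm i\sin y_j\prod_{j\notin J}\cos y_j\ll e^{-\Phi_0(y)}.$$
Since $0\in\Omega$, Lemma 6 places $\Omega$ in the disjoint balls of radius $\omega$ about the points $\frac\pi2z$, $z\in\mathbb Z^k$. If $\sum z_a$ is odd, every $\|y_j\|$ equals $\pi/2$ at the centre, so the ball misses $\Omega$.

There remain $2^{2k-1}$ centres modulo $2\pi$, those with $\sum z_a$ even. Translation by such a centre multiplies the integrand by $(-1)^{\sum z_as_a/2}$, where $s_a$ is the sum of row $a$. The $s_a$ are even. They are congruent modulo $4$, because two rows differ in $t/2$ places and $t/2$ is even. So this sign is $+1$, and all the balls contribute equally.

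The image of the ball at the origin contains $V\cap\mathcal B$. On this image $\Phi_0$ is even and has Hessian at least $\frac12I$. By (T1), a negligible proportion of the mass of $e^{-\Phi_0}$ lies outside $\mathcal B$. Now (1) gives (14). ∎

## 4. Almost all matrices are regular

Let $H_l$ consist of the first $l$ rows of $H\in\mathcal H_k$. Put
$$D^*(H)=\max_{l\le k}\ \max_{\mathcal M}\ t^{-2}\sum_{e\in\mathcal M}S_e(H_l)^2.$$
Then $r(H_l)\le r(H)$, $D^*(H_l)\le D^*(H)$ and $D(H_l)\le4D^*(H)$. Call $H$ *regular* if $r(H)=0$ and $D^*(H)\le1$. If $H$ is regular, so is every $H_l$.

**Proposition 8.** *For $k\le n$, the proportion of irregular matrices in $\mathcal H_k$ is at most $e^{-ct}$.*

*Proof.* Put $N_k^*=2^{kt}\prod_{l=1}^{k-1}\mathfrak z_l$. For integers $r\ge0$ and $d\ge1$, let $\mathcal C$ be the set of $H\in\mathcal H_k$ with $r(H)=r$ and $\lceil D^*(H)\rceil=d$. Every $H_l$ with $H\in\mathcal C$ has $\ell\ll(r+d)\log t$. Write $\Lambda=\exp(Cn(r+d)\log t)$ with $C$ large, and let $x_a$ denote row $a$. We bound $|\mathcal C|$ in two ways.

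*First bound.* Suppose $w_a\in\mathbb R^t$ is a function of $x_1,\dots,x_{a-1}$. Apply (12) to the rows in turn, starting with the last, and use $\cosh w\le e^{C_2w^2}$ for the first row. This gives
$$\sum_{H\in\mathcal C}\exp\sum_a\big(\langle w_a,x_a\rangle-C_2|w_a|^2\big)\le\Lambda N_k^*.\tag{16}$$
Each $H\in\mathcal C$ has orthonormal vectors $\beta_1,\dots,\beta_r$, where $\beta_i$ is $a_i$-predictable with witness $v_i$. Record the numbers $a_i$, the indices of the $v_i$ in their lists, and the roundings $\tilde\beta_i$ of the $\beta_i$ to $t^{-3}\mathbb Z^k$. As $n\log t=o(t)$, there are at most $e^{2\sqrt\omega\,rt}$ records.

For a fixed record put
$$w_a=\mu\sqrt t\sum_i\tilde\beta_{i,a}v_i,\qquad\mu=\kappa/(8C_2).$$
This depends only on the rows before $a$, since $\tilde\beta_{i,a}=0$ for $a<a_i$. The matrix with columns $\tilde\beta_i$ has operator norm $1+o(1)$. So every $H$ with this record satisfies
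$$\sum_a\langle w_a,x_a\rangle\ge\tfrac12\mu\kappa rt,\qquad\sum_a|w_a|^2\le2\mu^2rt.$$
Its term in (16) is at least $\exp(\kappa^2rt/(32C_2))\ge e^{4\sqrt\omega\,rt}$. Therefore
$$|\mathcal C|\le\Lambda N_k^*\,e^{-2\sqrt\omega\,rt}.\tag{17}$$

*Second bound.* Record $l$ and $\mathcal M$ attaining $D^*(H)$, together with the integers $s_e=S_e(H_l)$ for $e\in\mathcal M$. There are at most $t^{3t}$ records, and $\sum s_e^2>(d-1)t^2$.

Put $b_e=\mu's_e/n$, where $\mu'\le b_0$ is a small constant. Give $H$ the weight $\prod_{a\le l}\prod_{e\in\mathcal M}(1+b_ex_a^e)$. By (13), the total weight of $\mathcal C$ is at most $\Lambda N_k^*e^{Cn|b|^2}$. A matrix with the given record has weight at least $\exp(\sum b_es_e-n|b|^2)$. For small $\mu'$ we obtain
$$|\mathcal C|\le\Lambda N_k^*\,t^{3t}\,e^{-c(d-1)t^2/n}.\tag{18}$$

Recall that $n\le t^{1-\varepsilon}$. If $r\ge d$, then (17) is at most $N_k^*e^{-crt}$. If $d>r$ and $d\ge2$, then (18) is at most $N_k^*e^{-dt}$. The remaining case $(r,d)=(0,1)$ is the regular one. So $\mathcal H_k$ contains at most $e^{-ct}N_k^*$ irregular matrices.

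It now suffices to prove $|\mathcal H_k|\ge e^{-Ck}N_k^*$. This holds for $k=1$. If it holds for $k$, then at least half of $\mathcal H_k$ is regular. By (14), each regular matrix has $\gg2^t\mathfrak z_k$ extensions by one row. The bound for $k+1$ follows, provided $C$ was chosen large enough. ∎

## 5. Averaging over the matrix

Let $H$ be uniform in $\mathcal H_k$, and put $\xi_e=S_e/\sqrt k$.

**Proposition 9.** *Let $\Pi$ be a monomial of bounded degree $d$ in the variables $\xi_e$. If $d$ is odd, then $\mathbb E\Pi\ll k^{-1/2}$. If $d$ is even, then $\mathbb E\Pi$ differs by $O(1/k)$ from its value for independent $N(0,\sigma^2)$ variables. Moreover, $tM^2\le\eta^2$ except with negligible probability.*

*Proof.* The case $k=1$ is trivial, so let $k\ge2$. Let $x$ be the last row, and let primes refer to $H'=H_{k-1}$. Put $c_J=\mathbb E[x^J\mid H']$. By Proposition 8, $H'$ is regular except with probability $e^{-ct}$. When it is regular, (14) gives
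$$c_J=\mathrm i^{|J|}\,\mathbb E_{\nu'}\tau^J+\text{negligible}\qquad(|J|\le6).\tag{19}$$
In particular, $c_e=-R'_e+\mathcal E'_e$ up to a negligible error.

*Step 1: bounded moments.* For regular $H'$, Proposition 5 gives $c_e\ll M'\ll t^{-1}\max_f|S'_f|$. Since the rows are exchangeable,
$$\mathbb ES_e^{2p}=k\,\mathbb E\big[x^e(S_e'+x^e)^{2p-1}\big]=k\,\mathbb E\big[c_e(S_e')^{2p-1}\big]+O\big(k\,\mathbb E(1+|S_e|)^{2p-2}\big).$$
By column symmetry, the $L^{2p}$ norm of $\max_f|S'_f|$ is at most $t^{1/p}$ times that of $S'_e$. With $m_p=\mathbb E(1+|S_e|)^{2p}$, Hölder's inequality gives
$$m_p\ll\rho\,t^{1/p}m_p+k\,m_p^{1-1/p}.$$
For fixed $p>2/\varepsilon$ the first term on the right can be absorbed, so $m_p\ll k^p$. Hence all fixed moments of $\xi_e$ are bounded.

By Markov's inequality, $M\le\sqrt k/(\eta t)$ except with negligible probability. This bound implies $tM^2\le\eta^2$. The same argument applies to $M'$.

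*Step 2: the last row.* Put $\bar\xi_e=S'_e/\sqrt k$. By Step 1 and Proposition 5, $\mathbb E\sum_e(c_e+R'_e)^2\ll1/t$. By column symmetry, $c_e+R'_e$ has $L^2$ norm $O(t^{-3/2})$. Since $k/(t-k+1)=\lambda+O(1/t)$,
$$c_e=-\lambda k^{-1/2}\bar\xi_e+O_{L^2}(k^{-3/2}).\tag{20}$$

Let $\tau,\tilde\tau$ be independent samples from $\nu'$. For fixed $\tilde\tau$, the function $\langle\tau,\tilde\tau\rangle$ is odd and $O(\sqrt t)$-Lipschitz. So (T1) gives, for $l=4,6$,
$$\sum_{|J|=l}(\mathbb E_{\nu'}\tau^J)^2\le\mathbb E\langle\tau,\tilde\tau\rangle^l\ll t^{l/2}.$$
By (19) and column symmetry,
$$c_J=O_{L^2}(1/t)\qquad(|J|=4,6).\tag{21}$$

*Step 3: a recursion.* We have $\xi_f=\bar\xi_f+x^f/\sqrt k$. By Taylor expansion and (20), $\mathbb EG(\xi)=\mathbb EG(\bar\xi)+O(1/k)$ for every monomial $G$ of bounded degree.

Write $\Pi=\xi_eG(\xi)$. Exchangeability gives $\mathbb E\Pi=\sqrt k\,\mathbb E[x^eG(\xi)]$. Expanding about $\bar\xi$,
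$$\begin{aligned}\mathbb E\Pi={}&\sqrt k\,\mathbb E[c_eG(\bar\xi)]+\sum_f\mathbb E[c_{e\triangle f}\,\partial_fG(\bar\xi)]\\&+\frac1{2\sqrt k}\sum_{f,g}\mathbb E[c_{e\triangle f\triangle g}\,\partial_f\partial_gG(\bar\xi)]+O(1/k).\end{aligned}$$
Insert $c_\emptyset=1$, (20) and (21). Up to $O(1/k)$, the terms are as follows.

* The first term is $-\lambda\mathbb E\Pi$.
* The term $f=e$ is $\mathbb E\partial_eG$.
* A term with $|e\cap f|=1$ is $-\lambda k^{-1/2}\mathbb E[\xi_{e\triangle f}\partial_fG]$.
* A term with $e\triangle f\triangle g=\emptyset$ is $\frac12k^{-1/2}\mathbb E\partial_f\partial_gG$.

All other terms are $O(1/k)$. Since $1+\lambda=\sigma^{-2}$, we get
$$\mathbb E[\xi_eG]=\sigma^2\,\mathbb E\partial_eG+k^{-1/2}\,\mathbb EG_1+O(1/k),$$
where $G_1$ is a bounded combination of monomials of degrees $d-1$ and $d-3$.

For odd $d$, induction gives $\mathbb E\Pi\ll k^{-1/2}$. For even $d$, the middle term is then $O(1/k)$. What remains is the recursion for the moments of independent $N(0,\sigma^2)$ variables. ∎

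### Proof of Theorem 1

Let $1\le k<n$. We average (4) at $z=0$ over $\mathcal H_k$, using $R_e=\sqrt k\,\xi_e/(t-k)$. We have $Z_0(0)=1$ and $Z_1(0)=0$.

For $2\le m\le K$, every graph in (4) has at least $2m$ edges. Proposition 9 gives the following.

* Graphs with at least $2m+2$ edges contribute $O(\rho^mk/t^2)$.
* Graphs with $2m+1$ edges contribute $O(\rho^m/t)$.
* In graphs with $2m$ edges, we may replace the $R_e$ by independent $N(0,\lambda/t)$ variables, and $\binom tm$ by $t^m/m!$. The total error is $O(\rho^m/k)$.

All these errors are $O(k/t^2)$.

The graphs that survive are $4$-regular with even edge multiplicities. Their components are doubled cycles of length $l\ge2$, where $l=2$ means a quadruple edge. On $l\ge3$ given vertices there are $(l-1)!/2$ doubled cycles, each of weight $(-2)^l(\lambda/(2t))^l$. A quadruple edge has weight $4\cdot3(\lambda/t)^2/4!$. In both cases the total weight is $\frac12(l-1)!\,(-\lambda/t)^l$. The exponential formula now gives
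$$\mathbb E\sum_{m\le K}Z_m(0)=\exp\Big(\sum_{l\ge2}\frac{(-\lambda)^l}{2l}\Big)+O(k/t^2)=e^{\lambda/2}(1+\lambda)^{-1/2}+O(k/t^2).\tag{22}$$
Here the terms with $m>K$ of the limiting series contribute $O(\lambda^K)$, which is absorbed in the error.

Now count $\mathcal H_{k+1}$ according to the matrix $H$ formed by the first $k$ rows. By Proposition 8, the irregular $H$ account for at most $e^{-ct}|\mathcal H_{k+1}|$ matrices. By (14), a regular $H$ has $2^t\mathfrak z_k\Xi$ extensions, up to a negligible relative error, and $\Xi\asymp1$.

All but a negligible proportion of the $H\in\mathcal H_k$ are regular and have $tM^2\le\eta^2$. For these, $\Xi=\sum_{m\le K}Z_m(0)+O(t^{-10})$ by Proposition 5. Since $Z_m(0)\ll t^m$ for every $H$, the exceptions contribute negligibly to (22). Therefore
$$\frac{N(k+1,t)}{N(k,t)}=\big(1+O(k/t^2)\big)\,2^t\,\mathfrak z_k\,e^{\lambda/2}(1+\lambda)^{-1/2}.$$
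As $k=\lambda(t-k)$ and $1-\rho=(1+\lambda)^{-1}$, this equals
$$\big(1+O(k/t^2)\big)\,2^{t+2k-1}(2\pi t)^{-k/2}\big((1+\lambda)e^{-\lambda}\big)^{(t-k-1)/2}.$$
Multiply over $1\le k<n$, using $N(1,t)=2^t$ and $\sum_{k=1}^{n-1}(2k-1)=(n-1)^2$. This proves Theorem 1. ∎
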